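\documentclass[12pt]{article}

\title{Topological classification of polynomials\\
with critical points of high multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb}
\usepackage{theorem}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\one{{\bf 1}}
\def\qed{{\hfill $\diamond$}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
{\theorembodyfont{\rmfamily}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{notation}[proposition]{Notation}
\newtheorem{remark}[proposition]{Remark}
}

\begin{document}

\maketitle

\begin{abstract}
The passport of a complex polynomial lists the local degrees of
the critical points over each critical value. It is an old question
to what extent the passport determines the polynomial up to
homeomorphisms. We answer it for indecomposable polynomials whose
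local degrees are all large compared with the number of distinct
critical points: if there are at least three critical values, each
passport gives exactly one topological type. The critical points may
share their values in any way, and no critical value is simple.
\end{abstract}

\section{Introduction}

\subsection{Preliminaries}

Two polynomials $P_1,P_2$ have the same {\em topological type} if
$h_1\circ P_1=P_2\circ h_2$ for some orientation-preserving
homeomorphisms $h_1,h_2$ of $\C$. The {\em passport} of a polynomial
records, for each critical value in $\C$, the local degrees $a\geq2$
of the critical points over it. In degree $n$ we have
$\sum(a-1)=n-1$. The problem of topological classification is to
find the types with a given passport or, equivalently, the connected
components of the corresponding stratum in the space of polynomials.

The problem goes back to L\"uroth, Clebsch and Hurwitz.
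Zdravkovska~\cite{Zd} reduced it to finding the orbits of a braid
group; see~\cite[Chapter~5]{LZ} for an account. A passport can carry
several types for various reasons. With two critical values the types
correspond to bicolored plane trees. A passport may be shared by a
composition $Q\circ R$, with $\deg Q,\deg R>1$, and by a polynomial that
is {\em indecomposable}, i.e., not of this form. There are also
exceptional monodromy groups; for three or more critical values they
occur in degrees $7$, $13$ and $15$, and their orbits were found by
Jones and Zvonkin~\cite{JZ}. The main question is thus to decide
when the indecomposable polynomials with a given passport and at
least three critical values form a single type.

The uniqueness theorems of Khovanskii and Zdravkovska~\cite{KZ} and
of Wajnryb~\cite{W} rely on simple critical values. That of Liu and
Osserman~\cite{LO}, which applies to rational functions, requires
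distinct critical points to have distinct values. The difficulty in
the remaining cases is that a braid moves all critical points with a
given value at the same time. As far as we know, the classification
has been carried out there only in low degrees~\cite{EHZZ,JZ,LZ} and
for particular families, such as the passports $(d),(2,2),(2,2)$
treated by Vladimirov~\cite{V}.

\subsection{The results}

We solve the problem for indecomposable polynomials all of whose
critical points have high multiplicity.

\begin{theorem}\label{Thm:main}
For every $m$ there is a number $M(m)\geq m$ with the following
property. Consider a passport with $m$ distinct critical points, at
least three critical values, and all local degrees at least $M(m)$.
Then the indecomposable polynomials with this passport form exactly
one topological type.
\end{theorem}

The theorem includes the case of three critical values, where the
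stratum is a curve up to affine changes of variables. It imposes no
arithmetic condition on the local degrees; for instance, they may all
be equal. For most of these passports there are no compositions.

\begin{theorem}\label{Thm:all}
Consider a passport of degree $n$ as in Theorem~\ref{Thm:main}.
Suppose either that $n$ is prime to $m-1$, or that no two critical
points with a common value have local degrees in a ratio $r:r'$ with
integers $1\leq r,r'<m$. Then all polynomials with this passport have
the same topological type.
\end{theorem}

Thus, once we fix how $m$ critical points are distributed among
$k\geq3$ values, the stratum is connected for all vectors of local
degrees outside a finite union of affine hyperplanes.

We do not settle the classification for passports with small local
degrees, and the proof gives no explicit value of $M(m)$. Some
restriction on the passport is necessary, because of the exceptional
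groups.

In Section~\ref{Sec:cacti} we represent a polynomial by a tree of
polygons, one for each critical point, and describe what happens when
two critical values turn around each other many times. In
Section~\ref{Sec:wide} we show that in every orbit the contact points
of the polygons can be pulled far apart. In Section~\ref{Sec:free} we
prove that they can then be moved one at a time, unless the polynomial
is a composition. The theorems are deduced in Section~\ref{Sec:proofs}.
The description of braids by sliding polygons is
classical~\cite{KZ,EHZZ}. Similar moves, for functions with
logarithmic branch points, were used by Eremenko and
Gabrielov~\cite{EG} to prove irreducibility theorems.

\section{Cacti with long polygons}
\label{Sec:cacti}

\subsection{The braid action}

Permutations act on the right.

\begin{definition}
Consider an ordered list of nontrivial permutations $\sigma_i$ of a
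finite set of {\em sheets}. The indices $i$ are called {\em colors}.
A cycle of $\sigma_i$ of length at least $2$ is a {\em polygon} of
color $i$, or an {\em $i$-polygon}. The list is a {\em cactus} if the
incidence graph of sheets and polygons is a tree. The product of the
list is then a single cycle, called the {\em contour}. A cactus is
{\em primitive} if the $\sigma_i$ generate a primitive group.
\end{definition}

The polygons are labeled, and cacti are considered up to renumbering
the sheets. An {\em elementary move} replaces two adjacent entries
$(\sigma_i,\sigma_j)$ by $(\sigma_j,\sigma_j^{-1}\sigma_i\sigma_j)$,
or does the inverse. Polygons keep their labels and colors, so the
move changes the order of the colors. A {\em braid} is a sequence of
elementary moves. Cacti related by a braid are {\em equivalent}, or lie
in one {\em orbit}. We can {\em reorder} the colors as we like by a
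bounded number of moves. Moreover, a color $i$ can be taken to any place
in the list by changing only $\sigma_i$.

The monodromy of a polynomial is a cactus whose polygons correspond to
the critical points, their lengths being the local degrees. Every
cactus arises in this way, and equivalent cacti give polynomials of
the same type~\cite{Zd,LZ}. A polynomial is indecomposable if and only
if its cactus is primitive~\cite{Ritt}. So Theorem~\ref{Thm:main}
follows from the next statement.

\begin{theorem}\label{Thm:cacti}
Fix $m$ labeled polygons using at least three colors. If their
lengths are large enough in terms of $m$, then the primitive cacti
made of these polygons form exactly one orbit.
\end{theorem}

A {\em junction} is a sheet lying on at least two polygons. There are
at most $m-1$ junctions. They cut each polygon into {\em arcs},
oriented by the corresponding permutation. A cactus is determined by
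the order of the colors, the cyclic list of junctions on each polygon,
and the lengths of the arcs.

\begin{lemma}\label{Lem:blocks}
Suppose all polygons have length at least $m$, and let $B$ be a block
of imprimitivity other than the whole set of sheets. Then $B$ contains
no polygon, and all sheets of $B$ are moved by the same generators
$\sigma_i$.
\end{lemma}

\paragraph{Proof.} If $B$ contains an $i$-polygon, it is invariant
under $\sigma_i$. This polygon has a sheet that is not a junction, and
that sheet is fixed by the other generators. Hence $B$ is invariant
under the whole group, a contradiction. If $\sigma_i$ fixes one sheet
of $B$ and moves another, then $B$ is invariant under $\sigma_i$ and
contains a polygon. \qed

\bigskip

Let the colors $i,j$ be adjacent, and let $\rho$ be the product of
$\sigma_i$ and $\sigma_j$ in the order in which they stand. The
{\em twist} $\Phi_{ij}$ keeps $\sigma_i,\sigma_j$ and replaces each
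other $\sigma_l$ by $\rho^{-1}\sigma_l\rho$. Up to renumbering the
sheets, it is a product of two elementary moves. In $\Phi_{ij}^t$ we
call $t$ the {\em time}.

An {\em $(i,j)$-junction} is a sheet lying on both an $i$-polygon and
a $j$-polygon. The polygons of these two colors, joined at these
junctions, form the {\em $(i,j)$-forest}. Each component of the forest
is one cycle of $\rho$, and away from the $(i,j)$-junctions $\rho$ just
follows a polygon. A {\em foot} is a sheet of the forest that also lies
on a polygon of another color. Thus:
\begin{quote}
$\Phi_{ij}^t$ does not change the forest, carries every foot $t$ steps
along its cycle of $\rho$, and does not change the arcs of the other
colors.
\end{quote}
Since there are at least three colors, every component of the forest
has a foot.

\begin{remark}
The twist is the monodromy around a collision of two critical values.
Near such a collision the covering consists of smaller coverings that
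can be deformed independently; see~\cite[Section~3.2]{Zv}. These are
the components of the forest. Inside the stratum, however, they all
have to turn together.
\end{remark}

\subsection{Atoms}

To avoid a hierarchy of constants we let the lengths be infinite.
If Theorem~\ref{Thm:cacti} fails for some $m$, there is a sequence of
counterexamples in which all lengths tend to infinity. Take its
ultraproduct along a nonprincipal ultrafilter~\cite{Go}. Until the
end of the proof of Theorem~\ref{Thm:cacti}, integers, cacti and braids
are classes of sequences of such objects. An integer is {\em finite} if
it is an ordinary integer, and {\em infinite} otherwise. All polygons
now have infinite length, while the numbers of polygons, junctions and
arcs are finite. By \L o\'s's theorem it suffices to prove that there
is exactly one primitive orbit in this setting.

\begin{notation}
We write $a\approx b$ if $a-b$ is finite. For positive $a,b$ we write
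$a\ll b$ if $b/a$ is infinite. Given finitely many positive infinite
numbers, there is an infinite integer that is $\ll$ all of them.
\end{notation}

\begin{definition}
An arc is {\em short} if its length is finite and {\em long} otherwise.
An {\em atom} is a maximal set of junctions connected by short arcs.
Its {\em polygons} are those passing through its junctions, and its
{\em type} is the set of their colors.
\end{definition}

Since the incidence graph is a tree, the junctions of an atom on a
polygon $x$ form one string joined by short arcs. This string has an
incoming and an outgoing long arc, which may coincide. Two atoms share
at most one polygon.

The contour enters an atom along the incoming arc of $x$ and leaves it
along the outgoing arc of some polygon $x^+$. We call $x\to x^+$ a
{\em passage}. The map $x\mapsto x^+$ is a cyclic permutation of the
polygons of the atom, because these polygons by themselves form a
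cactus.

Reordering preserves the contour. It also preserves the classes of
sheets at finite distance from each other in the word metric, and the
set of polygons meeting each class. A class contains an atom exactly
when it meets at least two polygons. Hence reordering gives a bijection
between atoms that preserves their polygons and passages, and it
changes the long arcs by finite amounts.

A cactus is {\em $(i,j)$-calm} if every atom containing an
$(i,j)$-junction has type $\{i,j\}$. Equivalently, no foot is at finite
distance from an $(i,j)$-junction within the forest. A time $t$ is
{\em calm} if $\Phi_{ij}^tX$ is $(i,j)$-calm. In one turn around its
cycle a foot comes near the $(i,j)$-junctions finitely many times.
So every infinite interval contains calm times.

\begin{lemma}\label{Lem:calm}
If $X$ and $\Phi_{ij}^tX$ are $(i,j)$-calm, the twist induces a
bijection between their atoms.
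\end{lemma}

\paragraph{Proof.} The atoms of type $\{i,j\}$ do not change. All other
junctions are carried by $\rho^t$, and the arcs of colors other than
$i,j$ keep their lengths. In a calm cactus two feet are at finite
distance along a polygon of the forest if and only if they differ by a
finite power of $\rho$. This condition does not depend on $t$. \qed

\begin{lemma}\label{Lem:split}
Let $s$ be infinite, with $|s|\ll$ all long arcs of $X$. Then
$\Phi_{ij}^sX$ is $(i,j)$-calm and is obtained from $X$ as follows.

(i) Each atom $\alpha$ is replaced by one or several atoms, its
{\em pieces}, which together involve the same polygons. The pieces are
joined into a tree by new arcs of length $\approx|s|$. Each new arc
starts at an atom of type $\{i,j\}$ if $s>0$, and ends at one if $s<0$.
The old long arcs change by at most $2|s|$.

(ii) There is more than one piece if and only if $\alpha$ contains an
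$(i,j)$-junction and has at least three colors.

(iii) If $x\to x^+$ is a passage of $\alpha$, the contour that enters
the tree of pieces along $x$ leaves it along $x^+$.
\end{lemma}

\paragraph{Proof.} Let $s>0$; the other case is symmetric. The
$(i,j)$-junctions of $\alpha$ fall into groups connected by short arcs
of the forest, and these groups stay in place. A foot at finite
distance from such a group within the forest moves to a distance
$\approx s$ along one of the outgoing arcs of the group. Any other foot
moves $s$ steps along its own polygon. Feet of $\alpha$ that end up on
the same polygon are at finite distance from each other. Since $s$ is
small, junctions of different atoms remain far apart. This gives (i)
and (ii). The new contour is the conjugate of the old one by $\rho^s$,
and $\rho^s$ keeps the midpoint of each old long arc on that arc. This
gives (iii). \qed

\begin{definition}
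A cactus is {\em maximal} if no cactus in its orbit has more atoms.
\end{definition}

Every orbit contains a maximal cactus. In a maximal cactus each atom
has exactly two colors, since otherwise we could reorder and apply
Lemma~\ref{Lem:split}. In particular, a maximal cactus is calm for all
pairs of colors. By Lemma~\ref{Lem:calm}, twisting it for a calm time
gives another maximal cactus. This has the following consequence.

\begin{corollary}\label{Cor:feet}
Let $\alpha$ be an atom of type $\{i,l\}$ in a maximal cactus, and let
$j$ be a third color, adjacent to $i$. At every calm time of
$\Phi_{ij}$ the feet of $\alpha$ lie either all on $i$-polygons or all
on $j$-polygons.
\end{corollary}

\subsection{Shifts}

Let $u$ be an integer function on the junctions of $X$. The
{\em shifted} cactus $X+u$ is obtained by adding $u_f-u_e$ to the
length of each arc from $e$ to $f$, provided the lengths stay positive.
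In other words, the junction $e$ advances $u_e$ steps along each of its
polygons. A function on the atoms is regarded as a function on the
junctions. We put $|u|=\max|u_e|$, write $\one_K$ for the indicator of
a set $K$, and $\one_{ij}$ for the indicator of the set of
$(i,j)$-junctions.

For a maximal cactus $X$, the description of the twist gives
\begin{equation}\label{Eq:twist}
\Phi_{ij}^sX=X-s\one_{ij}
\end{equation}
as long as no foot reaches an $(i,j)$-junction.

\begin{lemma}\label{Lem:commute}
Let $X$ be maximal, and let $h$ be an elementary move or a twist for a
calm time. If $u$ is a function on the atoms and $|u|\ll$ all long arcs
of $X$ and $hX$, then $h(X+u)=h(X)+u$.
\end{lemma}

\paragraph{Proof.} An elementary move involving $i$ and $j$ changes
only a finite neighborhood of each atom of type $\{i,j\}$, in a way
that does not depend on the long arcs. For a twist, describe the cactus
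by the positions of the feet and of the passages of the forest along
the cycles of $\rho$, together with the arcs of the other colors. The
shift adds the corresponding values of $u$ to these positions, and
changes the other arcs in a way independent of the positions. The twist
adds $t$ to the positions of the feet. These operations commute. \qed

\begin{definition}
Let $X$ be maximal. A function $v$ on its atoms, with finite integer
values, is {\em movable} if there are a braid $g$ and a positive
infinite $\varepsilon$ such that $g(X+u)=X+u+v$ for all functions $u$ on
the atoms with $|u|\leq\varepsilon$. The movable functions form a
group $\Lambda(X)$. A set of atoms is movable if its indicator is.
\end{definition}

\begin{lemma}\label{Lem:movable}
(i) The group $\Lambda(X)$ is not changed by reordering or by twisting
for a calm time.

(ii) The set of all atoms of a given type is movable.

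(iii) Let $v\in\Lambda(X)$. There is an infinite $\varepsilon>0$ such
that, for $|s|\leq\varepsilon$, the cactus $X+sv$ is equivalent to $X$
and $\Lambda(X+sv)=\Lambda(X)$. Moreover, $v$ is movable in every
maximal cactus $X+u$ with $|u|\leq\varepsilon$.
\end{lemma}

\paragraph{Proof.} If a braid $h$ satisfies $h(X+u)=Y+u$ for all $u$ up
to some infinite bound, conjugation by $h$ shows that
$\Lambda(X)=\Lambda(Y)$. So (i) follows from Lemma~\ref{Lem:commute},
and (ii) from (i) and~(\ref{Eq:twist}). For (iii), take $g$ as in the
definition, decrease $\varepsilon$, and put $h=g^s$. The same braid $g$
proves the last assertion. \qed

\bigskip

An atom of type $\{i,l\}$ may acquire the type $\{j,l\}$ during the
twist $\Phi_{ij}$. Thus (i) and (ii) together provide many movable sets.

\section{Pulling the junctions apart}
\label{Sec:wide}

\begin{definition}
A cactus is {\em wide} if all its arcs are long and every junction lies
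on exactly two polygons.
\end{definition}

A wide cactus has $m-1$ atoms, so it is maximal. The aim of this
section is the converse.

\begin{proposition}\label{Prop:wide}
Every maximal cactus is wide.
\end{proposition}

The idea is to break a large atom by making it collide with other
atoms. Many collisions may occur at the same moment, and we must make
sure that none of them lowers the number of atoms. For this purpose we
first show that the colors around any atom alternate.

\subsection{Alternation of colors}

\begin{lemma}\label{Lem:alternate}
In a maximal cactus every passage joins polygons of different colors.
\end{lemma}

\paragraph{Proof.} Suppose an atom $\alpha$ of type $\{i,l\}$ has a
passage $x_0\to x$ between two $i$-polygons. Since its passages form a
cycle, it also has a passage $z\to x'$ from an $l$-polygon to an
$i$-polygon, and $x'\neq x$.

The component of the $(i,l)$-forest containing $\alpha$ has a foot,
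which lies on a polygon of a third color $j$. Reorder so that $l,i,j$
are consecutive, and use $\Phi_{il}$ to bring this foot onto $x$ at a
calm time. Now $x$ meets a $j$-polygon.

Run $\Phi_{ij}$ forward. At calm times, as long as its feet are on
$i$-polygons, $\alpha$ keeps its shape; we continue to write $x_0,x,x'$
for the polygons under the corresponding feet. Eventually a foot of
$\alpha$ goes through a passage from color $i$ to color $j$. By
Corollary~\ref{Cor:feet}, all its feet first do so at the same time, up
to a finite error. Stop a small infinite time $\delta$ before this
moment. We get a maximal cactus $Y$ in which the outgoing arcs of
$\alpha$ on $x$ and $x'$ have length $\approx\delta$. They end at atoms
$\beta$ and $\beta'$ of type $\{i,j\}$, whose passages from $x$ and $x'$
lead to color $j$. These atoms are distinct, since two atoms cannot
share two polygons.

Starting from $Y$, run $\Phi_{il}$ backward to a calm time just after
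$\beta$ and $\beta'$ have passed through $\alpha$. The feet of $\beta$
that were on $x$ are now on $x_0$, while those of $\beta'$ that were on
$x'$ are on $z$. Thus $\beta'$ has type $\{l,j\}$, and $\alpha,\beta$
do not. By Lemma~\ref{Lem:movable} there is $v\in\Lambda(Y)$ with
$v_\alpha=v_\beta=0$ and $v_{\beta'}=1$.

For a small infinite $s>0$ the cactus $Y+sv$ is therefore maximal. In it
the two arcs have lengths $\approx\delta$ and $\approx\delta+s$. Apply
$\Phi_{ij}$ for a calm time between $\delta+s/3$ and $\delta+2s/3$.
The feet of $\alpha$ now lie on polygons of both colors, contrary to
Corollary~\ref{Cor:feet}. \qed

\bigskip

In particular, an atom has equally many polygons of its two colors.
Also, a foot changes color every time it passes an atom of the forest.
So Corollary~\ref{Cor:feet} gives the following statement.

\begin{corollary}\label{Cor:distance}
Let $\alpha$ be an atom of type $\{i,l\}$ in a maximal cactus and $j$ a
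third color. Suppose that along one $i$-polygon of $\alpha$ the next
atom of type $\{i,j\}$ is at distance $d$. Then along every $i$-polygon
of $\alpha$ the next atom of this type is at distance $\approx d$. The
same holds with ``previous'' in place of ``next''.
\end{corollary}

\subsection{Collisions of atoms}

An atom with two colors can be viewed as a tree whose vertices are its
polygons and whose edges are its junctions. On each polygon the string
of these junctions has a first and a last element.

\begin{lemma}\label{Lem:matching}
Let $\alpha$ be an atom of type $\{1,3\}$ in a maximal cactus $X$.
Suppose that the color $1$ is adjacent to both $2$ and $3$, and that
some $1$-polygon of $\alpha$ meets a $2$-polygon. Then the last
junctions of $\alpha$ on its $1$-polygons form a perfect matching of
the tree $\alpha$. So do the first junctions.
\end{lemma}

\paragraph{Proof.} Inverting all permutations and reversing their order
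takes orbits to orbits and exchanges the two assertions. So we consider
the last junctions. Since $\alpha$ has equally many polygons of both
colors, it suffices to show that each of its $3$-polygons contains one
of these junctions.

{\em Step 1: preparing the collision.} Let $d$ be the distance from
$\alpha$ to the next atoms of type $\{1,2\}$. Choose positive infinite
numbers $\delta'\ll\delta\ll$ all long arcs of $\Phi_{12}^dX$. By
Lemma~\ref{Lem:split}, the cactus $X_1=\Phi_{12}^{d-\delta}X$ is calm,
hence maximal. Each of its long arcs either is $\gg\delta$, or has length
$\approx\delta$ and ends at an atom of type $\{1,2\}$.
By~(\ref{Eq:twist}), the cactus $X_2=X_1+(\delta-\delta')\one_{13}$ is
also maximal. Each of its long arcs either is $\gg\delta'$, or has
length $\approx\delta'$ and goes from an atom of type $\{1,3\}$ to one of
type $\{1,2\}$.

The arcs of length $\approx\delta'$ join some of the atoms into trees,
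which we call {\em molecules}. One molecule contains $\alpha$. By
Corollary~\ref{Cor:distance}, an atom of a molecule has such an arc on
each of its $1$-polygons. Hence a molecule with $r$ polygons of color $1$
has $r$ such arcs and $r+1$ atoms. By Lemma~\ref{Lem:alternate} it has
$r$ polygons of each of the three colors. Moreover, the contour that
enters it along a polygon of color $a$ leaves it along a polygon of color
$\tau(a)$, where
$$
\tau(1)=3,\qquad \tau(3)=2,\qquad \tau(2)=1.
$$

{\em Step 2: the first contact.} Run $\Phi_{12}$ from $X_2$ until the
first moment when a foot of the molecule of $\alpha$ lies on a
$2$-polygon. Call the resulting cactus $Z$. The time elapsed is
$\approx\delta'$, so each molecule has become a single atom of $Z$. By
Lemma~\ref{Lem:split}(iii), its passages go from $a$ to $\tau(a)$.

The feet on one $1$-polygon follow each other along the same cycle of
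$\rho$, with the last junction in front. Therefore every
$(2,3)$-junction of $Z$ in the molecule of $\alpha$ comes from a last
junction. It remains to prove that each $3$-polygon of this molecule
contains one of these $(2,3)$-junctions.

{\em Step 3: splitting the molecules.} Make the colors $2,3$ adjacent
by changing only $\sigma_1$, and apply $\Phi_{23}^s$ with an infinite
$s$, $0<s\ll\delta'$. If an atom with three colors remains, reorder and
split it by Lemma~\ref{Lem:split}, using an infinite time $\ll s$.
Continue in this way, each time being $\ll$ the preceding one. After
finitely many steps we get a cactus $W$ all of whose atoms have two
colors. The atoms outside the molecules have not been split. A molecule
has become a tree of, say, $t$ atoms joined by $t-1$ {\em inner} arcs.
These are much shorter than the other long arcs.

We claim that $t\geq r+1$. The contour crosses this tree in $3r$
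{\em strands}, each going from a color $a$ to $\tau(a)$. The strands
contain $3r+t-1$ passages in all. Call a passage {\em regular} if it goes
from some color $a$ to $\tau(a)$. In an atom with two colors at most half
of the passages are regular. A strand without inner arcs is a single
regular passage. A strand with $p\geq1$ inner arcs has $p+1\leq2p$
passages. Thus the number $I$ of irregular passages satisfies
\begin{equation}\label{Eq:count}
\frac{3r+t-1}2\leq I\leq 2(t-1),
\end{equation}
which proves the claim.

{\em Step 4: the case of equality.} Since $X_2$ is maximal, $t=r+1$ for
every molecule, and $W$ is maximal. Both inequalities
in~(\ref{Eq:count}) are equalities. Hence the passages at both ends of an
inner arc are irregular, and every irregular passage is adjacent to
exactly one inner arc. By Lemma~\ref{Lem:alternate}, an irregular
passage goes from some $a$ to $\tau^{-1}(a)$. So an inner arc of color
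$b$ goes from an atom of type $\{\tau(b),b\}$ to an atom of type
$\{b,\tau^{-1}(b)\}$.

Suppose such an arc leaves an atom $\gamma$ and has length $\ell$. By
Corollary~\ref{Cor:distance}, along every $b$-polygon of $\gamma$ the
next atom of type $\{b,\tau^{-1}(b)\}$ is at distance $\approx\ell$. The
outgoing arc on this polygon is therefore inner, so it ends at that
atom and has length $\approx\ell$. These arcs use up the irregular
passages of $\gamma$, so $\gamma$ has no other inner arcs. The same
argument applies to incoming arcs. By connectedness, all inner arcs of
a molecule have the same color $b$ and the same length up to a finite
error, and each of its $b$-polygons carries one.

Return to the molecule of $\alpha$. The twist $\Phi_{23}^s$ created in it
an inner arc whose final length exceeds $s/2$. A later splitting would
have created an inner arc $\ll s$, so there was none. Hence its atoms in
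$W$ have the same polygons as the pieces produced by $\Phi_{23}^s$.
The pieces of type $\{2,3\}$ consist of $(2,3)$-junctions of $Z$, and
there is at least one such piece. Therefore $b\neq1$. If $b=2$, all atoms
have type $\{1,2\}$ or $\{2,3\}$. If $b=3$, every $3$-polygon carries an
inner arc leaving an atom of type $\{2,3\}$. In both cases every
$3$-polygon of the molecule belongs to an atom of type $\{2,3\}$, as
required. \qed

\paragraph{Proof of Proposition~\ref{Prop:wide}.} We must show that every
atom $\alpha$ has only two polygons. Call its colors $1$ and $3$. As in
the proof of Lemma~\ref{Lem:alternate}, we can reorder and apply
$\Phi_{13}$ so that the hypotheses of Lemma~\ref{Lem:matching} hold for
some third color. This does not change the polygons of $\alpha$.

A tree has at most one perfect matching. Hence on every $1$-polygon of
$\alpha$ the first and the last junction coincide. If $\alpha$ has $r$
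polygons of each color, it thus has $r$ junctions. But a tree with $2r$
vertices has $2r-1$ edges, so $r=1$. \qed

\section{Moving one junction at a time}
\label{Sec:free}

A wide cactus determines a plane tree. Its vertices are the polygons
and its edges are the junctions, which we now call {\em edges}.
Adjacent vertices have different colors.

Reordering does not change this tree. An elementary move involving $i$
and $j$ just moves all edges of type $\{i,j\}$ by one step along their
polygons of one of these two colors. Hence reordering changes the
distance between two edges along a polygon by an amount that depends only
on their types and on the color of the polygon.

If $i$ is a color of an edge $e$, denote by $\nu_i(e)$ the next edge on
its $i$-polygon (possibly $e$ itself) and by $d_i(e)$ the length of the
arc between them. If $i$ is not a color of $e$, put $\nu_i(e)=e$. The
permutations $\nu_i$ generate a transitive group on the edges.

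\begin{definition}
A wide cactus is {\em free} if every edge is movable. It is {\em nearly
symmetric} if there is a nonempty set $R$ of ordered pairs of distinct
edges of the same type such that, for every $(e,f)\in R$ and each color
$i$ of $e$,
$$
(\nu_i(e),\nu_i(f))\in R\qquad\mbox{and}\qquad d_i(e)\approx d_i(f).
$$
It is {\em symmetric} if this holds with equalities $d_i(e)=d_i(f)$.
\end{definition}

\begin{lemma}\label{Lem:symmetric}
A wide cactus is symmetric if and only if it is not primitive.
\end{lemma}

\paragraph{Proof.} Call two sheets $p,q$ similar if, for every $g$ in the
monodromy group, $pg$ and $qg$ are moved by the same generators. This is
an invariant equivalence relation with more than one class. Suppose the
cactus is symmetric, and consider the pairs $(e\sigma_i^t,f\sigma_i^t)$,
where $(e,f)\in R$, $i$ is a color of $e$, and $0\leq t<d_i(e)$. They
form an invariant set, and the two sheets of each pair are moved by the
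same generators. So some distinct sheets are similar, and the group is
imprimitive.

Conversely, take a nontrivial system of blocks. By
Lemma~\ref{Lem:blocks}, the pairs of distinct edges lying in a common
block form a set $R$ as required. \qed

\subsection{Teams of edges}

\begin{definition}
A {\em team} in a wide cactus is a nonempty movable set of edges of one
type that has no proper nonempty movable subset.
\end{definition}

Teams exist by Lemma~\ref{Lem:movable}(ii). We are going to show that the
cactus looks almost the same from all edges of a team.

\begin{lemma}\label{Lem:next}
Let $K$ be a team of type $\{i,l\}$ and $j$ a third color. For $e\in K$
let $e'$ be the next edge of type $\{i,j\}$ on the $i$-polygon of $e$,
and let $d(e)$ be the distance from $e$ to $e'$. If $e'$ exists for one
$e\in K$, then it exists for all of them, and the numbers $d(e)$ differ
by finite amounts. The edges $e'$ form a team $K'$ with $|K'|=|K|$.
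\end{lemma}

\paragraph{Proof.} Reorder the cactus $X$ so that $l,i,j$ are consecutive.
Let $d$ be the least of the numbers $d(e)$, and let $K_0$ be the set of
$e\in K$ with $d(e)\approx d$. Choose a positive infinite $s$ small
enough for Lemma~\ref{Lem:movable}(iii) to apply to $\one_K$, and $\ll$
all long arcs of $X$ and $\Phi_{ij}^dX$. For a positive infinite
$s'\ll s$ put
$$
Y=\Phi_{ij}^{d-s-s'}(X+s\one_K).
$$
Compared with $X$, the feet in $K$ have advanced by $d-s'$ and the other
feet by $d-s-s'$. Hence in $Y$ each $e\in K_0$ is joined to $e'$ by an arc
of length $\approx s'$, while all other arcs are longer than $s/2$. The
cactus $Y$ is wide and $\Lambda(Y)=\Lambda(X)$.

The twist $\Phi_{ij}^{2s'}$ applied to $Y$ changes the types of the edges
of $K_0$ and of no others. So $\one_{K_0}$ is the difference between the
indicators of the type $\{i,l\}$ before and after this twist. By
Lemma~\ref{Lem:movable} it is movable, whence $K_0=K$. Likewise
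$\Phi_{il}^{-2s'}$ changes the types of the edges of $K'$ and of no
others, so $K'$ is movable. The map $e\mapsto e'$ is injective, because
in $Y$ it is the restriction of $\nu_i$.

Finally, let $K''\subset K'$ be nonempty and movable. For a small infinite
$s''>0$ the set $K$ is still a team in $X+s''\one_{K''}$. There $d(e)$ has
increased by $s''$ exactly when $e'\in K''$. By what we have already
proved, $K''=K'$. \qed

\begin{lemma}\label{Lem:team}
Let $K$ be a team and $i$ one of its colors. Then $\nu_i(K)$ is a team,
and the numbers $d_i(e)$, $e\in K$, differ by finite amounts.
\end{lemma}

\paragraph{Proof.} Let $K$ have type $\{i,l\}$, and choose $e_0\in K$ with
the least $d_i(e_0)$. It suffices to find, for every $e\in K$, an edge
lying $\approx d_i(e_0)$ steps after $e$ on its $i$-polygon, in such a way
that these edges form a team. Indeed, since $d_i(e)\geq d_i(e_0)$ and all
arcs are long, that edge must be $\nu_i(e)$.

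If the type of $\nu_i(e_0)$ is not $\{i,l\}$, apply Lemma~\ref{Lem:next}.
Otherwise, reorder and use $\Phi_{il}$ to bring a foot, at a calm time,
inside the arc from $e_0$ to $\nu_i(e_0)$. It then has some type
$\{i,j\}$, and $K$ is still a team. Apply Lemma~\ref{Lem:next} first to
$K$ and the color $j$, and then to $K'$ and the color $l$. We get a team
of type $\{i,l\}$ that contains $\nu_i(e_0)$ and lies at the required
distance from $K$. The twist changes neither the $(i,l)$-forest nor the
group $\Lambda$, so the same is true in the original cactus. \qed

\begin{corollary}\label{Cor:free}
A wide cactus with one movable edge is free. A wide cactus that is not
nearly symmetric is free.
\end{corollary}

\paragraph{Proof.} The first assertion follows from Lemma~\ref{Lem:team}
and the transitivity of the group generated by the $\nu_i$. If some team
has more than one edge, the pairs of distinct edges lying in a common
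team show that the cactus is nearly symmetric. \qed

\subsection{From near symmetry to symmetry}

A finite difference between two distances cannot be detected at calm
times. To detect it we stop a twist after one edge has crossed a junction
and before another one has.

\begin{proposition}\label{Prop:free}
Every orbit of primitive cacti contains a free cactus.
\end{proposition}

\paragraph{Proof.} The orbit contains wide cacti by
Proposition~\ref{Prop:wide}. Let $\kappa$ be the least size of a team in
any of them. We claim that for teams of size $\kappa$ the distances
$d(e)$ of Lemma~\ref{Lem:next} are exactly equal.

This assertion does not depend on the order of the colors. So assume that
$l,i,j$ are consecutive in this order; then $\Phi_{ij}$ uses
$\rho=\sigma_i\sigma_j$. Take $X,K,d,s$ as in the proof of
Lemma~\ref{Lem:next}, and suppose that the set
$K_1=\{e\in K: d(e)>d\}$ is not empty. Put
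$$
X'=X+s\one_K,\qquad Z=\Phi_{ij}^{d-s}X'.
$$
In $Z$ the feet in $K$ have advanced by exactly $d$ steps. A foot
$e\in K_1$ is still on its $i$-polygon, $d(e)-d\geq1$ steps before $e'$.
A foot $e\in K\setminus K_1$ is at the sheet $e'\sigma_j$, which lies on a
$j$-polygon and on no $i$-polygon. Every junction of $Z$ lies on two
polygons. Apart from the short arcs between $e$ and $e'$, for $e\in K$,
all arcs are longer than $s/2$.

Let $E$ be the set of $(i,l)$-junctions of $Z$, so that $E\cap K=K_1$.
Apply $\Phi_{il}^{s'}$ with an infinite $s'$, $0<s'\ll s$. No short arc
ends at a junction of $E$, so no foot of this twist reaches one. The
result is $Z-s'\one_E$. The junctions of $E$ are feet of $\Phi_{ij}$, and
the shift moves them by $\rho^{-s'}$ along the $(i,j)$-forest and by $-s'$
along their $l$-polygons. This operation commutes with $\Phi_{ij}$.
Twisting back, we find that the wide cactus $X'-s'\one_E$ belongs to our
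orbit.

If $s'$ is small enough, $K$ is movable in this cactus by
Lemma~\ref{Lem:movable}(iii). It is then a team, by the minimality of
$\kappa$. But the distances from $e$ to $e'$ are now $\approx d-s+s'$ for
$e\in K_1$ and $d-s$ for the other edges of $K$. This contradicts
Lemma~\ref{Lem:next} and proves the claim.

For a team of size $\kappa$, the proof of Lemma~\ref{Lem:team} uses only
teams of size $\kappa$ in the same orbit. By the claim, it shows that the
numbers $d_i(e)$ are constant on such a team. If $\kappa\geq2$, the pairs
of distinct edges lying in a common team of size $\kappa$ therefore make
the cactus symmetric, contrary to Lemma~\ref{Lem:symmetric}. So
$\kappa=1$, and Corollary~\ref{Cor:free} applies. \qed

\section{Proofs of the theorems}
\label{Sec:proofs}

It remains to connect the free cacti to each other. First we keep the
plane tree fixed, and then we change it.

\subsection{Cacti with a given tree}

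\begin{proposition}\label{Prop:cell}
Two free cacti with the same plane tree are equivalent.
\end{proposition}

\paragraph{Proof.} We may assume that the colors have the same order in
both cacti $X$ and $Y$. Then $Y=X+u$ for some $u$: root the tree and
adjust the arcs of each polygon by shifting the edges that lead away from
the root. We will join $X$ to $Y$ by a path that avoids the nearly
symmetric cacti.

In the definition of near symmetry we may take for $R$ a single orbit of
the group generated by the $\nu_i$. Suppose $X+w$ and $X+w'$ are nearly
symmetric with the same such $R$, and put $v=w-w'$. Comparing arcs, we see
that $v_e-v_f$ is constant on $R$ up to a finite error. The sum of these
differences over $R$ is zero, because by transitivity every edge occurs
equally often as a first and as a second entry. Hence $v_e\approx v_f$
for all $(e,f)\in R$. The set $R$ contains two pairs $(e,f)$ and $(e',f')$
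of different types. Thus the vectors $w$ for which $X+w$ is nearly
symmetric lie in finitely many sets of the form
\begin{equation}\label{Eq:bad}
w_e-w_f\approx c,\qquad w_{e'}-w_{f'}\approx c',
\end{equation}
where $e,f,e',f'$ are four distinct edges.

Since $X$ and $Y$ are free, there is a positive infinite $\varepsilon$,
$\ll$ all their arcs, such that $X+w$ is equivalent to $X$ and $Y+w$ to
$Y$ whenever $|w|\leq\varepsilon$. Put $N=|u|+1$ and
$$
w_t=w+\lfloor tu/N\rfloor,\qquad 0\leq t\leq N.
$$
By convexity all cacti $X+w_t$ are wide.

For each set~(\ref{Eq:bad}) choose a linear combination $L$ of its two
linear forms such that $L(u)=0$ and the larger of the two coefficients
has absolute value $1$. If some $w_t$ lies in that set, then $L(w)$ is at
finite distance from a fixed number, and in particular at distance less
than $\sqrt\varepsilon$. This happens for an infinitesimal proportion of
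the integer points of the cube $|w|\leq\varepsilon$. So we can choose $w$
such that no $X+w_t$ is nearly symmetric.

By Corollary~\ref{Cor:free}, each $X+w_t$ is then free. It is equivalent
to $X+w_{t+1}$, because the difference is a finite vector. Induction on
$t$ is valid for the property of lying in a given orbit, by \L o\'s's
theorem. It shows that $X+w$ is equivalent to $Y+w$. \qed

\subsection{Changing the tree}

Consider plane trees on our set of colored vertices in which adjacent
vertices have different colors. Let $xy$ and $xz$ be consecutive edges at
$x$, with $y$ and $z$ of different colors. A {\em slide} moves the end of
$xz$ along the adjacent side of $xy$, turning this edge into $yz$. The
inverse of a slide is a slide.

\begin{lemma}\label{Lem:slides}
If there are at least three colors, any two such trees are connected by
slides.
\end{lemma}

\paragraph{Proof.} The edges attached to a component of the
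$(i,j)$-forest can slide around this component freely, as long as they
keep their cyclic order. In particular, we can gather them between any
two consecutive edges of the component, with a prescribed one in front.

Fix a vertex $x$, say of color $1$. In a given class of trees choose one
in which the degree of $x$ is largest. For every $j\neq1$, all edges
attached to the component of $x$ in the $(1,j)$-forest are attached at
$x$; otherwise gathering them at $x$ would increase the degree. So each
branch at $x$ uses only one color other than $1$.

Suppose a vertex $y$ of color $j\neq1$ is not adjacent to $x$, and let
$x'$ be its neighbor in the direction of $x$. The vertex $x$ has a
neighbor $z$ of a third color. Gather the attached edges at $x'$, with the
edge to $z$ next to $x'y$, and slide $x'y$ to $zy$. Now gather the attached
edges at $x$ again. The degree of $x$ is restored, but the branch through
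$z$ has two colors other than $1$, a contradiction. Hence all vertices of
colors other than $1$ are adjacent to $x$, and the remaining vertices of
color $1$ are leaves. Call such a tree a {\em star}. We show that all stars
centered at $x$ are connected.

Two consecutive branches whose roots $y,z$ have different colors can be
interchanged by sliding the edge $xz$ around the branch of $y$. Now let
the roots $y,y'$ have the same color. Bring next to them a branch whose
root $z$ has another color, so that the order is $y,y',z$. Slide $xy'$ to
$zy'$, take $z$ around the branch of $y$, and slide $zy'$ back. The order
becomes $y',z,y$, and we can return $z$ to its place. Thus the branches
can be put in any cyclic order.

Finally, let $x'$ be a leaf attached to $y$, and let $z$ be a neighbor of
$x$ whose color differs from that of $y$. Put the two branches side by
side, and slide $xz$ into the branch of $y$ until it comes just before
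$yx'$. Slide $yx'$ to $zx'$ and bring $z$ back. This puts $x'$ at the end
of the list of leaves of $z$. Using the operation once or twice, we can
put any leaf of color $1$ at the end of any list. So all arrangements of
these leaves are obtained. \qed

\paragraph{Proof of Theorems~\ref{Thm:cacti} and~\ref{Thm:main}.}
Suppose the tree $T'$ is obtained from $T$ by sliding $xz$ along $xy$.
Choose a wide cactus with tree $T$ in which the arc between these two
edges has an infinite length $\delta\ll$ all other arcs, and in which the
colors $i,j$ of $x,y$ are adjacent. This cactus is not nearly symmetric,
since in a nearly symmetric cactus every arc is paired with another one of
almost the same length. The twist $\Phi_{ij}^{\pm2\delta}$, with the
appropriate sign, turns it into a wide cactus with tree $T'$, which again
has one arc $\ll$ all the others. Both cacti are free by
Corollary~\ref{Cor:free}.

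By Proposition~\ref{Prop:cell} and Lemma~\ref{Lem:slides}, all free cacti
therefore lie in one orbit. By Proposition~\ref{Prop:free} there is at
most one primitive orbit. The cacti just constructed are not symmetric,
so they are primitive by Lemma~\ref{Lem:symmetric}. This proves
Theorem~\ref{Thm:cacti}, and with it Theorem~\ref{Thm:main}. \qed

\paragraph{Proof of Theorem~\ref{Thm:all}.} We return to ordinary integers.
Suppose a composition $P=Q\circ R$ has the given passport, with
$\deg Q>1$ and $\kappa=\deg R>1$. The fibers of $R$ are blocks of size
$\kappa$. By Lemma~\ref{Lem:blocks}, $\kappa$ divides the number $n_i$ of
sheets moved by $\sigma_i$. Hence it divides both $n$ and
$\sum n_i-n=m-1$.

By the same lemma every $\sigma_i$ permutes the blocks nontrivially, so
$Q$ has at least three critical points. The polynomial $R$ is totally
ramified over at most one of them. Thus some critical point of $Q$ has
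two distinct preimages under $R$, with local degrees
$r,r'<\kappa<m$. They are critical points of $P$ with a common value, and
their local degrees are in the ratio $r:r'$.

Either hypothesis of the theorem therefore excludes compositions, and
Theorem~\ref{Thm:main} applies. \qed

\end{document}
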